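\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\D}{\operatorname{div}}

\begin{document}

\title[Fluid flow coupled to a porous medium]{Fluid flow coupled to a porous medium:\\ strong solutions by a change of unknowns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binz, Hieber and Roy proved that the Navier--Stokes--Darcy system with the Beavers--Joseph--Saffman interface condition is strongly well-posed in critical Besov spaces, locally in time for large data and globally for small data. This article gives a simpler proof. An explicit change of unknowns, bounded on both $\rL^q$ and $\rH^{2,q}$, turns the interface conditions into uncoupled homogeneous Neumann conditions. Maximal regularity then follows from a geometric series. One more term in the change of unknowns covers the Beavers--Joseph condition and extends their result for that condition from $\rL^2$ to $\rL^q$.
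\end{abstract}

\maketitle

\section{Introduction}

A viscous fluid in contact with a saturated porous body obeys different laws on the two sides of the contact surface $\Gamma$. In the porous region $\Omega_p$ the filtration velocity is given by Darcy's law $u_p=-k\nabla p$, and the balance of mass becomes a heat equation for the pore pressure $p$. In the fluid region $\Omega_f$ the velocity $u$ solves the Navier--Stokes equations. On $\Gamma$ the normal flux is continuous and $p$ balances the normal stress of the fluid. Beavers and Joseph \cite{BJ} took the tangential stress proportional to the tangential part of $u-u_p$, and Saffman \cite{Saf} argued that $u_p$ may be dropped from this law. For a justification by homogenization see J\"ager and Mikeli\'c \cite{JM}.

Much of the analysis of these models concerns weak solutions; see Cao, Gunzburger, Hua and Wang \cite{CGHW} and \c{C}e\c{s}melio\u{g}lu, Girault and Rivi\`ere \cite{CGR}. Strong solutions in critical spaces were obtained by Binz, Hieber and Roy \cite{BHR}. For Saffman's condition their main theorem gives local well-posedness in $\rB^{3/q-1}_{q,r}$, and global well-posedness for small data. For the condition of Beavers and Joseph they treat $q=r=2$ and a small friction coefficient, and they leave the generation of an analytic semigroup on $\rL^q$ open.

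The purpose of this article is to prove both results by one short argument. The argument also yields the $\rL^q$-theory for the Beavers--Joseph condition, in which the friction coefficient has to be small only for global existence.

The difficulty is that the interface conditions are part of the domain of the linearized operator. They have the form $Lv=\Phi v$ for $v=(p,u)$, where $L$ is a Neumann operator and $\Phi$ is the coupling. Following Greiner \cite{Gre}, the proof in \cite{BHR} subtracts from $v$ the solution of a stationary problem with Neumann data $\Phi v$. This correction depends on traces of $v$, so it is unbounded on $\rL^q$. The coupled operator is therefore realized in an extrapolation scale. Its maximal regularity and trace spaces come from a perturbation theorem for $\mathcal R$-sectorial operators \cite{KW}, from \cite{HHK}, and from the interpolation spaces of the Stokes operator. The later work \cite{BHR2} on poro-viscoelastic media also uses boundary perturbation arguments.

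Our observation is that the correction need not solve a stationary problem. It suffices to have an operator $K$ with $LK=\Phi$, and there is one which is \emph{bounded and small on $\rL^q$}: multiply the unknowns by a truncated distance to $\Gamma$, and restore the divergence constraint with Bogovski\u{\i}'s operator. Then $I-K$ conjugates the coupled operator to a small, relatively bounded perturbation of the uncoupled one. This gives maximal regularity and the trace space together, without any of the tools just listed. The only parabolic result we import, as does \cite{BHR}, is maximal regularity of the \emph{uncoupled} heat and Stokes equations with \emph{homogeneous} boundary conditions.

Several ingredients are borrowed. The change of unknowns is modelled on the classical substitution which turns a scalar Robin condition into a Neumann condition. Giving the Darcy component a large weight is the scaling idea of \cite{CGHW}. The energy argument for the eigenvalues is that of \cite{BHR}. The nonlinear step follows Pr\"uss, Simonett and Wilke \cite{PW,PSW}, with their mixed derivative theorem replaced by an interpolation inequality, as in Agresti and Veraar \cite{AV} and \cite[Chapter 18]{HNVW}. We do not revisit the corollaries of \cite{BHR} on blow-up and analyticity.

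\section{Description of the model}

Let $\Omega_p,\Omega_f\subset\R^3$ be disjoint bounded domains with smooth boundaries $\partial\Omega_p=\Gamma\cup\Gamma_1$ and $\partial\Omega_f=\Gamma\cup\Gamma_2$. The closed surfaces $\Gamma,\Gamma_1,\Gamma_2$ are non-empty and pairwise disjoint. Let $n$ be the unit normal on $\Gamma$ pointing out of $\Omega_f$, and let $w_\tau$ denote the tangential part of a vector $w$. Fix $k,\nu,\beta>0$ and put
\[
D(u)=\tfrac12(\nabla u+\nabla u^\top),\qquad \sigma(u,\pi)=2\nu D(u)-\pi\mathbb I .
\]
The equations in $(0,T)\times\Omega_p$ and $(0,T)\times\Omega_f$ are
\begin{gather}
\partial_tp-k\Delta p=f_p,\qquad p|_{\Gamma_1}=0,\qquad p(0)=p_0,\label{eq:p}\\
\partial_tu-\D\sigma+u\cdot\nabla u=f_f,\qquad \D u=0,\qquad u|_{\Gamma_2}=0,\qquad u(0)=u_0.\label{eq:u}
\end{gather}
On $(0,T)\times\Gamma$ they are coupled by
\begin{equation}\label{eq:int}
k\partial_np=-u\cdot n,\qquad n\cdot\sigma n=-p,\qquad (\sigma n)_\tau=-\beta u_\tau+\kappa(\nabla p)_\tau .
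\end{equation}
The \emph{Beavers--Joseph--Saffman condition} is the case $\kappa=0$. The \emph{Beavers--Joseph condition}, as formulated in \cite[(2.5)]{BHR}, is the case $\kappa=\beta k$. We allow any $\kappa\in\R$, so the sign convention for this term plays no role.

\section{Preliminaries: maximal regularity, function spaces, solenoidal fields}

This section lists the standard facts that we use. Throughout, $1<q,r<\infty$ and $1/q+1/q'=1$.

\subsection{Maximal regularity}
Let $A$ be a closed, densely defined operator in a Banach space $X$. It has \emph{maximal $\rL^r$-regularity} if, for some $T\in(0,\infty)$ and every $g\in\rL^r(0,T;X)$, the problem $v'+Av=g$, $v(0)=0$, has a unique solution in $\rH^{1,r}(0,T;X)\cap\rL^r(0,T;D(A))$.

For $\mu\in(1/r,1]$ we write $v\in\rL^r_\mu$ if $t^{1-\mu}v\in\rL^r$, and $v\in\rH^{1,r}_\mu$ if $v,v'\in\rL^r_\mu$. Put
\[
\E_\mu(T)=\rH^{1,r}_\mu(0,T;X)\cap\rL^r_\mu(0,T;D(A)),\qquad X_\gamma=(X,D(A))_{\mu-1/r,r}.
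\]
The next statement is due to Dore \cite{Dor} and, for the weights, to Pr\"uss and Simonett \cite{PS04}.

\begin{proposition}\label{prop:abstract}
Let $A$ have maximal $\rL^r$-regularity. Then $-A$ generates an analytic semigroup, and $\E_\mu(T)\subset\rC([0,T);X_\gamma)$. For $0<T\le T_0<\infty$, $v_0\in X_\gamma$ and $g\in\rL^r_\mu(0,T;X)$, the problem $v'+Av=g$, $v(0)=v_0$, has a unique solution $v\in\E_\mu(T)$, and
\[
\|v\|_{\E_\mu(T)}+\sup_{0\le t<T}\|v(t)\|_{X_\gamma}\le C\bigl(\|v_0\|_{X_\gamma}+\|g\|_{\rL^r_\mu(0,T;X)}\bigr)
\]
with $C$ independent of $T\le T_0$. If the spectrum of $A$ lies in $\{\operatorname{Re}\lambda>0\}$, then $T_0=\infty$ is allowed.
\end{proposition}

If $-A$ generates an analytic semigroup and $0<\theta<1$, then $(X,D(A))_{\theta,r}$ consists of those $v\in X$ for which
\begin{equation}\label{eq:sgnorm}
\|v\|_X+\|t^{1-\theta}Ae^{-tA}v\|_{\rL^r((0,1),dt/t;X)}
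\end{equation}
is finite, and this is an equivalent norm \cite[1.14.5]{Tri}.

\subsection{Function spaces}
Let $(\Omega,\Sigma)$ be $(\Omega_p,\Gamma_1)$ or $(\Omega_f,\Gamma_2)$. We use the same symbols for spaces of scalar and of vector-valued functions. In $\rH^{s,q}_\Sigma(\Omega)$ and $\rB^s_{q,r,\Sigma}(\Omega)$, the subscript requires a vanishing trace on $\Sigma$ if $s>1/q$, and nothing if $s<1/q$. If $s=1/q$, it requires that the extension by zero across $\Sigma$ has the same regularity, and the norm is that of this extension. Thus $\rB^{1/2}_{2,2,\Sigma}$ is the Lions--Magenes space $\rH^{1/2}_{00,\Sigma}$.

We need two facts about scalar functions. The first is
\begin{equation}\label{eq:interp}
(\rL^q(\Omega),\rH^{\alpha,q}_\Sigma(\Omega))_{s/\alpha,r}=\rB^s_{q,r,\Sigma}(\Omega),\qquad 1\le\alpha\le2,\quad 0<s<\alpha.
\end{equation}
It follows from \cite[4.3.1--4.3.3]{Tri} by reiteration and a cut-off separating $\Sigma$ from $\Gamma$. The second is that extension by zero maps $\rH^{a,q}(\Omega)$ boundedly into $\rH^{a,q}(\R^3)$ for $0\le a<1/q$, see \cite[4.3.2]{Tri}. By duality on $\R^3$ this gives, for $h\in\rH^{1,q'}(\Omega)$,
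\begin{equation}\label{eq:dual}
\Bigl|\int_\Omega g\,\partial_jh\Bigr|\le C\|g\|_{\rH^{a,q}(\Omega)}\|h\|_{\rH^{1-a,q'}(\Omega)},\qquad 0\le a<1/q.
\end{equation}
The letter $E$ denotes an extension operator from $\Omega_p$ or $\Omega_f$ to $\R^3$ which is bounded on $\rH^{j,q}$ for $j=0,1,2$ and all $q$.

\subsection{Solenoidal fields}
Since fluid may cross $\Gamma$, the space $\rL^q_\sigma(\Omega_f)$ consists of the divergence-free fields in $\rL^q$ whose normal trace vanishes on $\Gamma_2$. Equivalently, it is the annihilator of $\nabla\rH^{1,q'}_\Gamma(\Omega_f)$, where the subscript means zero trace on $\Gamma$. The Helmholtz decomposition reads
\[
\rL^q(\Omega_f)=\rL^q_\sigma(\Omega_f)\oplus\nabla\rH^{1,q}_\Gamma(\Omega_f),
\]
see \cite[Section 7.4]{PS16}. The projections $\cP$ onto the first summand are consistent for different $q$, and $(\rL^q_\sigma)'=\rL^{q'}_\sigma$. We set
\begin{align*}
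X_0&=\rL^q(\Omega_p)\times\rL^q_\sigma(\Omega_f),\\
Y&=X_0\cap\bigl(\rH^{2,q}_{\Gamma_1}(\Omega_p)\times\rH^{2,q}_{\Gamma_2}(\Omega_f)\bigr),\\
X^s_{q,r}&=X_0\cap\bigl(\rB^s_{q,r,\Gamma_1}(\Omega_p)\times\rB^s_{q,r,\Gamma_2}(\Omega_f)\bigr).
\end{align*}
We use Bogovski\u{\i}'s operator in the following form; see \cite[Theorem 2.5]{GHH} and also \cite{CM}.

\begin{proposition}\label{prop:bog}
There is a bounded linear operator $\mathcal B\colon\rH^{1,q}_0(\Omega_f)\to\rH^{2,q}_0(\Omega_f)^3$ such that $\D\mathcal Bg=g$ whenever $\int_{\Omega_f}g=0$, and $\|\mathcal Bg\|_{\rL^q}\le C\|g\|_{(\rH^{1,q'}(\Omega_f))'}$.
\end{proposition}

\section{Main result for the Beavers--Joseph--Saffman condition}

A \emph{strong solution} of \eqref{eq:p}--\eqref{eq:int} on $(0,T)$ is a pair
\[
(p,u)\in\rH^{1,r}_\mu(0,T;X_0)\cap\rL^r_\mu(0,T;Y)
\]
which, with some $\pi\in\rL^r_\mu(0,T;\rH^{1,q}(\Omega_f))$, satisfies the equations almost everywhere and the initial, boundary and interface conditions in the sense of traces.

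\begin{theorem}[Strong well-posedness in critical spaces]\label{thm:bjs}
Let $\kappa=0$, let $r\in(1,\infty)$ and $q\in(1,3)$ satisfy $\frac2{3r}+\frac1q\le1$, and put $\mu=\frac3{2q}-\frac12+\frac1r$. Let $0<T_0\le\infty$ and
\[
(p_0,u_0)\in X^{3/q-1}_{q,r},\qquad (f_p,f_f)\in\rL^r_\mu\bigl(0,T_0;\rL^q(\Omega_p)\times\rL^q(\Omega_f)\bigr).
\]
\begin{enumerate}[(i)]
\item For some $T\in(0,T_0]$ the system \eqref{eq:p}--\eqref{eq:int} has a unique strong solution on $(0,T)$. It satisfies
\[
(p,u)\in\rC\bigl([0,T);X^{3/q-1}_{q,r}\bigr)\cap\rC\bigl((0,T);X^{2-2/r}_{q,r}\bigr).
\]
\item There is $r_0>0$, independent of the data, such that \textup{(i)} holds with $T=\infty$ whenever $T_0=\infty$ and
\[
\|p_0\|_{\rB^{3/q-1}_{q,r}}+\|u_0\|_{\rB^{3/q-1}_{q,r}}+\|(f_p,f_f)\|_{\rL^r_\mu(\R_+;\rL^q)}<r_0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 4.1]{BHR}. Two points in the statement need a comment.

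(a) The boundary conditions on the data follow the general definition of $\rB^s_{q,r,\Sigma}$ in \cite[Section 3.2]{BHR}. In the display there for $s=3/q-1$, the cases $q<2$ and $q>2$ are interchanged. By Propositions \ref{prop:abstract} and \ref{prop:main}, every strong solution starts in $X^{3/q-1}_{q,r}$, so no larger class of initial data is possible.

(b) In \cite{BHR} the smallness condition in (ii) is displayed only for the initial values. It has to be read with zero or small forces. Indeed, consider the forced Navier--Stokes blow-up solution due to OpenAI, in the form stated in the preprint \cite[Corollary 1.3]{LR}. It starts from rest, its force is smooth and compactly supported, and its velocity and pressure are supported in a fixed compact set. Rescaled into $\Omega_f$, it solves \eqref{eq:p}--\eqref{eq:int} with $p=0$. It has no global strong continuation, because by Section \ref{sec:wp} strong solutions lie, away from $t=0$, in the Serrin class $\rL^{2r}_t\rL^{6q/(3-q)}_x$. Nothing below depends on this remark.
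\end{remark}

\section{Main result for the Beavers--Joseph condition}

Let $\kappa_0=\sqrt{8\nu k}/c_0$, where $c_0$ is the constant in \eqref{eq:c0} below. It depends only on $\Omega_p$ and $\Omega_f$.

\begin{theorem}[Strong well-posedness in critical spaces]\label{thm:bj}
Part \textup{(i)} of Theorem \ref{thm:bjs} holds for every $\kappa\in\R$. Part \textup{(ii)} holds for $|\kappa|<\kappa_0$.
\end{theorem}

\begin{remark}
For $q=r=2$ we have $\mu=3/4$, the data lie in the Lions--Magenes spaces, and the solution is continuous in $\rH^1$ for $t>0$. Taking $\kappa=\beta k$ with $\beta$ small, we recover \cite[Theorem 5.1]{BHR}.
\end{remark}

\section{The linearized system}

In this section $q,r\in(1,\infty)$ are arbitrary. Fix a function $\rho\in\rC_c^\infty(\R^3)$ which vanishes near $\Gamma_1\cup\Gamma_2$ and satisfies
\[
\rho=0,\qquad\nabla\rho=n\qquad\text{on }\Gamma,
\]
for instance a cut-off signed distance. Put $N=\nabla\rho$, and extend the notation for tangential parts to $\R^3$ by $w_\tau=w-(N\cdot w)N$.

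\subsection{The uncoupled operator}
Let
\[
\pi_u=2\nu\,N\cdot D(u)N,\qquad\tilde\sigma(u)=\sigma(u,\pi_u).
\]
Then $\tilde\sigma(u)n=2\nu(D(u)n)_\tau$ on $\Gamma$. For $v=(p,u)\in Y$ define
\[
\A_mv=\bigl(-k\Delta p,\,-\cP\D\tilde\sigma(u)\bigr),\qquad Lv=\bigl(k\partial_np,\,\tilde\sigma(u)n\bigr)\big|_\Gamma,
\]
and let $\A_0$ be the restriction of $\A_m$ to $Z_1=\{v\in Y: Lv=0\}$.

The condition $\sigma(u,\pi)n=0$ on $\Gamma$ is equivalent to $\tilde\sigma(u)n=0$ and $\pi-\pi_u\in\rH^{1,q}_\Gamma$. So $\A_0$ is the diagonal operator formed by the usual Laplace and Stokes operators, with homogeneous Neumann conditions on $\Gamma$ and Dirichlet conditions on $\Gamma_1,\Gamma_2$. The following is known for both; see \cite{DHP} for the Laplacian, and \cite{Shi}, \cite[Section 7.3]{PS16} or \cite{Pru} for the Stokes operator.

\begin{proposition}\label{prop:A0}
The operator $\A_0$ is closed and densely defined in $X_0$, and it has maximal $\rL^r$-regularity.
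\end{proposition}

Its trace spaces can be read off from Green's formula.

\begin{lemma}\label{lem:trace}
For $0<s<1+1/q$ we have $(X_0,Z_1)_{s/2,r}=(X_0,Y)_{s/2,r}=X^s_{q,r}$.
\end{lemma}

\begin{proof}
Each space embeds into the next one, by $Z_1\subset Y$ and \eqref{eq:interp}. To close the chain, choose $\alpha$ with $\max\{s,1\}<\alpha<1+1/q$ and put
\[
\mathcal L=\rL^q(\Omega_p)\times\rL^q(\Omega_f),\qquad\mathcal H=\rH^{\alpha,q}_{\Gamma_1}(\Omega_p)\times\rH^{\alpha,q}_{\Gamma_2}(\Omega_f),
\]
with no divergence constraint. Let $\A_0^\sharp$ be the operator $\A_0$ for the exponent $q'$. For $z=(\xi,\zeta)\in D(\A_0^\sharp)$ put $\mathcal Dz=(-k\Delta\xi,-\D\tilde\sigma(\zeta))$. Then $\langle v,\A_0^\sharp z\rangle=\langle v,\mathcal Dz\rangle$ for $v\in X_0$. Since $Lz=0$,
\begin{equation}\label{eq:green}
\langle v,\mathcal Dz\rangle=k\int_{\Omega_p}\nabla p\cdot\nabla\xi+\int_{\Omega_f}\nabla u:\tilde\sigma(\zeta)\qquad\text{for }v=(p,u)\in\mathcal H.
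\end{equation}
If $\D u=0$, the last integral equals $2\nu\int D(u):D(\zeta)$, which is symmetric. Hence $\A_0^\sharp\subset\A_0'$. Equality holds because the two resolvent sets intersect.

Let $g\in X_0'$ have norm one, let $0<t<1$, and put $z=e^{-t\A_0^\sharp}g$. Analyticity and interpolation give $\|z\|_{\rH^{a,q'}}\le Ct^{-a/2}$ for $0\le a\le2$. Split $v\in X^s_{q,r}$ as $v_1+v_2$ with $v_1\in\mathcal L$ and $v_2\in\mathcal H$. We apply H\"older's inequality to $v_1$, and \eqref{eq:green} and \eqref{eq:dual} with $a=\alpha-1$ to $v_2$:
\begin{align*}
|\langle\A_0e^{-t\A_0}v,g\rangle|=|\langle v,\mathcal Dz\rangle|
&\le C\bigl(\|v_1\|_{\mathcal L}\|z\|_{\rH^{2,q'}}+\|v_2\|_{\mathcal H}\|z\|_{\rH^{2-\alpha,q'}}\bigr)\\
&\le Ct^{-1}\bigl(\|v_1\|_{\mathcal L}+t^{\alpha/2}\|v_2\|_{\mathcal H}\bigr).
\end{align*}
Thus $t\|\A_0e^{-t\A_0}v\|_{X_0}\le C\mathcal K(t^{\alpha/2},v;\mathcal L,\mathcal H)$, where $\mathcal K$ is Peetre's functional. So the norm \eqref{eq:sgnorm} with $\theta=s/2$ is controlled by the norm of $v$ in $(\mathcal L,\mathcal H)_{s/\alpha,r}$. By \eqref{eq:interp} this is equivalent to the norm of $X^s_{q,r}$.
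\end{proof}

\subsection{The coupled operator}
For $v=(p,u)\in Y$ put
\[
\Phi v=\bigl(-u\cdot n,\,-\beta u_\tau+\kappa(\nabla p)_\tau\bigr)\big|_\Gamma,\qquad Rv=(0,\cP\nabla Ep).
\]
Write the fluid pressure as
\begin{equation}\label{eq:pressure}
\pi=\pi_u+Ep+\psi,\qquad\text{so that}\qquad\sigma(u,\pi)=\tilde\sigma(u)-(Ep+\psi)\mathbb I.
\end{equation}
The second condition in \eqref{eq:int} then says that $\psi\in\rH^{1,q}_\Gamma(\Omega_f)$, so $\cP\nabla\psi=0$. The other two say that $Lv=\Phi v$. The linearized system is therefore governed by
\[
\A=\A_m+R\qquad\text{with domain}\qquad X_1=\{v\in Y: Lv=\Phi v\}.
\]

\begin{proposition}\label{prop:main}
Let $\kappa\in\R$.
\begin{enumerate}[(a)]
\item The operator $\A$ is closed and densely defined in $X_0$, its graph norm is equivalent to the norm of $Y$, and it has maximal $\rL^r$-regularity. In particular, $-\A$ generates an analytic semigroup.
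\item For $0<s<1+1/q$ we have $(X_0,X_1)_{s/2,r}=X^s_{q,r}$.
\item If $|\kappa|<\kappa_0$, the spectrum of $\A$ lies in $\{\operatorname{Re}\lambda>0\}$.
\end{enumerate}
\end{proposition}

The proof rests on the next lemma. Given a weight $M\ge1$, we equip $X_0$ and $Y$ with the norms
\[
\|v\|_0=M\|p\|_{\rL^q}+\|u\|_{\rL^q},\qquad\|v\|_2=M\|p\|_{\rH^{2,q}}+\|u\|_{\rH^{2,q}}.
\]
In the rest of this section, constants $c$ are independent of $M$ and of the parameters $\varepsilon,\delta$ below, while constants $C$ may depend on them.

\begin{lemma}\label{lem:K}
For every $\varepsilon>0$ there are $M\ge1$ and a linear operator $K\colon Y\to Y$ such that, for all $v\in Y$,
\[
LKv=\Phi v,\qquad\|Kv\|_0\le\varepsilon\|v\|_0,\qquad\|Kv\|_2\le\varepsilon\|v\|_2+C\|v\|_0.
\]
\end{lemma}

\begin{proof}
For $\delta>0$ let $\rho_\delta=\delta\sin(\rho/\delta)$. This function vanishes on $\Gamma$ and near $\Gamma_1\cup\Gamma_2$, its gradient on $\Gamma$ is $n$, and $|\rho_\delta|\le\delta$. The product rule and Ehrling's inequality give
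\begin{equation}\label{eq:rho}
\|\rho_\delta g\|_{\rL^q}\le\delta\|g\|_{\rL^q},\qquad\|\rho_\delta g\|_{\rH^{2,q}}\le c\delta\|g\|_{\rH^{2,q}}+C\|g\|_{\rL^q}.
\end{equation}

The following operator $G$ is needed only if $\kappa\ne0$. Let $e_1,e_2,e_3$ be the standard basis, let $\phi_j$ be the time-one flow of the vector field $\rho\,(e_j)_\tau$, and put
\[
Gp=\bigl((Ep)\circ\phi_j-Ep\bigr)_{j=1,2,3}\quad\text{in }\Omega_f.
\]
Each $\phi_j$ is a smooth diffeomorphism of $\R^3$ fixing all zeros of $\rho$. Hence $G$ is bounded in $\rL^q$ and in $\rH^{2,q}$, and $Gp$ vanishes on $\Gamma$ and near $\Gamma_2$. At a point of $\Gamma$ the Jacobian of $\rho\,(e_j)_\tau$ is $(e_j)_\tau\otimes n$, whose square is zero. The Jacobian of $\phi_j$ there is its exponential $\mathbb I+(e_j)_\tau\otimes n$. By the chain rule, $\partial_nGp=(\nabla p)_\tau$ on $\Gamma$.

For $v=(p,u)\in Y$ we now define
\begin{equation}\label{eq:K}
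w=-\beta\rho_\delta u_\tau+\kappa Gp,\qquad
Kv=\Bigl(-\frac1k\,\rho_\delta\,N\cdot Eu,\ \frac1\nu\,(w-\mathcal B\D w)\Bigr).
\end{equation}
The first component of $Kv$ lies in $\rH^{2,q}_{\Gamma_1}(\Omega_p)$, and its normal derivative on $\Gamma$ is $-u\cdot n/k$.

The field $w\in\rH^{2,q}(\Omega_f)$ vanishes on $\Gamma$ and near $\Gamma_2$. Its normal derivative on $\Gamma$ is the tangential vector $h=-\beta u_\tau+\kappa(\nabla p)_\tau$, so its Jacobian there is $h\otimes n$. Consequently,
\[
\D w=h\cdot n=0,\qquad\tilde\sigma(w)n=\nu h\qquad\text{on }\Gamma.
\]
Thus $\D w$ lies in $\rH^{1,q}_0(\Omega_f)$, and it has mean zero. By Proposition \ref{prop:bog}, the field $w-\mathcal B\D w$ is divergence free and has the same values and first derivatives on $\partial\Omega_f$ as $w$. This shows that $Kv\in Y$ and $LKv=\Phi v$.

Since $w$ vanishes on $\partial\Omega_f$, integration by parts gives $\|\D w\|_{(\rH^{1,q'})'}\le c\|w\|_{\rL^q}$. Hence $\|\mathcal B\D w\|_{\rH^{j,q}}\le c\|w\|_{\rH^{j,q}}$ for both $j=0$ and $j=2$. With \eqref{eq:rho} we obtain
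\[
\|Kv\|_0\le c\Bigl(M\delta+\frac{|\kappa|}M\Bigr)\|v\|_0,\qquad
\|Kv\|_2\le c\Bigl(M\delta+\frac{|\kappa|}M\Bigr)\|v\|_2+C\|v\|_0.
\]
Choose first $M$ large and then $\delta$ small. For $\kappa=0$ one can take $M=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $0<\varepsilon\le1/4$, to be fixed below, and take $M$ and $K$ from Lemma \ref{lem:K}. By density, $K$ extends to $X_0$ with norm at most $\varepsilon$. On $Y$ it has norm at most $2\varepsilon$ for the equivalent norm $\|v\|_2+(C/\varepsilon)\|v\|_0$. Hence
\[
S=I-K
\]
is an automorphism of both $X_0$ and $Y$, with $\|v\|_0\le2\|Sv\|_0$ and $\|v\|_2\le2\|Sv\|_2+C\|Sv\|_0$. Since $LS=L-\Phi$, it maps $X_1$ onto $Z_1$.

(a) On $Z_1$ we have
\[
S\A S^{-1}=\A_0+B,\qquad B=(\A_mK-K\A_m+SR)S^{-1}.
\]
As $\A_m$ is diagonal, $\|\A_mv\|_0\le c\|v\|_2$. As $R$ is of first order, $\|Rv\|_0\le\varepsilon\|v\|_2+C\|v\|_0$. Estimating the three terms of $B$ separately, we find
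\begin{equation}\label{eq:B}
\|Bz\|_0\le c\varepsilon\|z\|_2+C\|z\|_0,\qquad z\in Z_1.
\end{equation}

The operator $\A_0$ is diagonal too, so its estimates are uniform in $M$. First, $\|z\|_2\le c(\|\A_0z\|_0+\|z\|_0)$ on $Z_1$. For small $\varepsilon$, therefore, $\A_0+B$ is closed on $Z_1$ and its graph norm is equivalent to $\|\cdot\|_2$. Second, for $T\le1$ the solution $z=\mathcal Ug$ of $z'+\A_0z=g$, $z(0)=0$, satisfies
\[
\|z'\|_{\rL^r(0,T;X_0)}+\|z\|_{\rL^r(0,T;Y)}\le c\|g\|_{\rL^r(0,T;X_0)}.
\]
Also $\|z\|_{\rL^r(0,T;X_0)}\le T\|z'\|_{\rL^r(0,T;X_0)}$. By \eqref{eq:B}, the norm of $B\mathcal U$ on $\rL^r(0,T;X_0)$ is at most $c\varepsilon+CT$, with constants independent of $T$. Fix $\varepsilon$ and then $T$ so small that this is less than one. Then the problem $z'+(\A_0+B)z=g$, $z(0)=0$, has the unique solution $z=\mathcal U(I+B\mathcal U)^{-1}g$. So $\A_0+B$ has all the properties claimed in (a), and they carry over to $\A$ by similarity.

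(b) By interpolation, $S$ is an automorphism of $(X_0,Y)_{s/2,r}$. Lemma \ref{lem:trace} now gives
\[
(X_0,X_1)_{s/2,r}=S^{-1}(X_0,Z_1)_{s/2,r}=S^{-1}(X_0,Y)_{s/2,r}=X^s_{q,r}.
\]

(c) By (a) the resolvent is compact, so the spectrum consists of eigenvalues. Let $\A v=\lambda v$ with $v=(p,u)\ne0$. We first check that $v\in\rH^2$, which is clear for $q\ge2$. For $q<2$ we have $v\in\rH^{2,q}\subset\rL^2$, and $\A$ extends its $\rL^2$-version $\A_{(2)}$. Both $\omega+\A$ and $\omega+\A_{(2)}$ are bijective for large $\omega$, so $v=(\omega+\lambda)(\omega+\A_{(2)})^{-1}v\in\rH^2$.

Recall that the outer normal of $\Omega_p$ on $\Gamma$ is $-n$. Integration by parts and $Lv=\Phi v$ give
\begin{align*}
\lambda\|v\|_{\rL^2}^2={}&k\|\nabla p\|_{\rL^2}^2+2\nu\|D(u)\|_{\rL^2}^2+\beta\|u_\tau\|_{\rL^2(\Gamma)}^2\\
&+\int_\Gamma(p\,\bar u\cdot n-\bar p\,u\cdot n)-\kappa\int_\Gamma(\nabla p)_\tau\cdot\bar u.
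\end{align*}
The first integral is purely imaginary. On the closed surface $\Gamma$ the tangential gradient maps $\rH^{1/2}$ to $\rH^{-1/2}$. Since $p|_{\Gamma_1}=0$ and $u|_{\Gamma_2}=0$, the trace, Poincar\'e and Korn inequalities yield
\begin{equation}\label{eq:c0}
\Bigl|\int_\Gamma(\nabla p)_\tau\cdot\bar u\Bigr|\le c_0\|\nabla p\|_{\rL^2}\|D(u)\|_{\rL^2}.
\end{equation}
They also show that $x=\|\nabla p\|_{\rL^2}$ and $y=\|D(u)\|_{\rL^2}$ do not both vanish. If $c_0|\kappa|<\sqrt{8\nu k}$, we conclude that
\[
\operatorname{Re}\lambda\,\|v\|_{\rL^2}^2\ge kx^2+2\nu y^2-c_0|\kappa|xy>0.\qedhere
\]
\end{proof}

\section{Strong well-posedness}\label{sec:wp}

Let $q,r,\mu$ be as in Theorem \ref{thm:bjs} and put $s=3/q-1$. The hypotheses say that $0<s<1+1/q$ and $\mu=s/2+1/r\le1$. So Proposition \ref{prop:abstract} applies to $\A$, with $X_\gamma=X^s_{q,r}$. For $v_i=(p_i,u_i)$ define
\[
F(v_1,v_2)=\bigl(0,-\cP(u_1\cdot\nabla u_2)\bigr),
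\]
and let $V=\rH^{1,b}(\Omega_p)\times\rH^{1,b}(\Omega_f)$ with $b=6/(s+2)$.

\begin{lemma}\label{lem:F}
For $v_1,v_2\in V$ and $v\in Y$ we have
\[
\|u_1\cdot\nabla u_2\|_{\rL^q}\le C\|v_1\|_V\|v_2\|_V,\qquad\|v\|_V^2\le C\|v\|_{X_\gamma}\|v\|_Y.
\]
\end{lemma}

\begin{proof}
The first estimate follows from $\rH^{1,b}\hookrightarrow\rL^{6/s}$ and H\"older's inequality, as $s/6+1/b=1/q$. The second is the interpolation inequality for $(\rB^s_{q,r},\rH^{2,q})_{1/2,1}=\rB^{1+s/2}_{q,1}$. This space embeds into $\rH^{1,b}$, because $b>q$ and $s/2-3/q=-3/b$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:bjs} and \ref{thm:bj}]
Put $v_0=(p_0,u_0)$ and $f=(f_p,\cP f_f)$. In part (i) we may assume $T_0<\infty$. In part (ii), Proposition \ref{prop:main}(c) allows $T_0=\infty$ in Proposition \ref{prop:abstract}. All constants below are independent of $T\le T_0$.

Let $\cS(v_0,g)\in\E_\mu(T)$ be the solution of $v'+\A v=g$, $v(0)=v_0$. For an interval $J$ put
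\[
[v]_J=\|t^{(1-\mu)/2}v\|_{\rL^{2r}(J;V)},\qquad[v]=[v]_{(0,T)}.
\]
By Lemma \ref{lem:F}, $[v]^2\le C\sup_t\|v(t)\|_{X_\gamma}\|v\|_{\rL^r_\mu(0,T;Y)}$. Hence Proposition \ref{prop:abstract} gives the first of the following estimates, and Lemma \ref{lem:F} with H\"older's inequality in time gives the second:
\begin{align}
[\cS(v_0,g)]&\le C_1\bigl(\|v_0\|_{X_\gamma}+\|g\|_{\rL^r_\mu(0,T;X_0)}\bigr),\label{eq:lin}\\
\|u_1\cdot\nabla u_2\|_{\rL^r_\mu(J;\rL^q)}+\|F(v_1,v_2)\|_{\rL^r_\mu(J;X_0)}&\le C_2[v_1]_J[v_2]_J.\label{eq:bil}
\end{align}
In particular, $[v]<\infty$ for every $v\in\E_\mu(T)$.

\emph{Reformulation.} Insert \eqref{eq:pressure} into \eqref{eq:u} and apply $\cP$. This shows that a strong solution $v=(p,u)$ belongs to $\E_\mu(T)$ and solves
\begin{equation}\label{eq:acp}
v'+\A v=F(v,v)+f,\qquad v(0)=v_0.
\end{equation}
Conversely, let $v\in\E_\mu(T)$ solve \eqref{eq:acp}. By \eqref{eq:bil}, the relation
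\[
\nabla\psi=(I-\cP)\bigl(f_f-u\cdot\nabla u+\D\tilde\sigma(u)-\nabla Ep\bigr)
\]
defines $\psi\in\rL^r_\mu(0,T;\rH^{1,q}_\Gamma(\Omega_f))$, and $v$ is a strong solution with the pressure \eqref{eq:pressure}.

\emph{Uniqueness.} Suppose that two solutions $v,\tilde v$ agree on $[0,t_0]$, where $0\le t_0<T$. Their difference is $d=\cS(0,F(v,d)+F(d,\tilde v))$. For $J=(t_0,t_1)$, the estimates \eqref{eq:lin} on $(0,t_1)$ and \eqref{eq:bil} give
\[
[d]_J\le C_1C_2\bigl([v]_J+[\tilde v]_J\bigr)[d]_J.
\]
If $t_1$ is close to $t_0$, this forces $d=0$ on $J$. Since $d$ is continuous, it vanishes on $[0,T)$.

\emph{Existence.} Let $v_*=\cS(v_0,f)$ and $\eta=(8C_1C_2)^{-1}$, and suppose that
\begin{equation}\label{eq:small}
[v_*]\le\eta.
\end{equation}
By \eqref{eq:lin} and \eqref{eq:bil}, the map $v\mapsto v_*+\cS(0,F(v,v))$ sends the complete set $\{v:[v]\le2\eta\}$ into itself, with Lipschitz constant at most $1/2$. Its fixed point $v=\cS(v_0,f+F(v,v))$ lies in $\E_\mu(T)\subset\rC([0,T);X_\gamma)$ and solves \eqref{eq:acp}. On compact subintervals of $(0,T)$ the weight plays no role. So $v$ is continuous on $(0,T)$ with values in $(X_0,X_1)_{1-1/r,r}$, which embeds into $X^{2-2/r}_{q,r}$ by \eqref{eq:interp}.

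It remains to ensure \eqref{eq:small}. Since $[v_*]_{(0,T)}\to0$ as $T\to0$, it holds for small $T$, and (i) follows. By \eqref{eq:lin}, it holds with $T=\infty$ if $\|v_0\|_{X_\gamma}$ and $\|f\|_{\rL^r_\mu}$ are small. This proves (ii) for $q\ne2$, where $X_\gamma$ carries the norm of $\rB^s_{q,r}$.

\emph{The norm in \textup{(ii)} for $q=2$.} Here $X_\gamma$ has a stronger norm of Lions--Magenes type, but smallness in $\rB^{1/2}_{2,r}$ still suffices. To see this, form $X_0$, $X_1$ and $\A$ with the exponent $b=12/5$. The resulting semigroup is the restriction of the one on $\rL^2$. It is bounded on $W=(X_0,X_1)_{1/2,1}\hookrightarrow V$, and $\|e^{-t\A}\|_{X_0\to W}\le Ct^{-1/2}$ for all $t>0$. Hence $t^{1/2}\|e^{-t\A}v_0\|_V\le C\mathcal K(t^{1/2},v_0;X_0,W)$, and
\[
[e^{-t\A}v_0]=\|t^{3/8}e^{-t\A}v_0\|_{\rL^{2r}(\R_+,dt/t;V)}\le C\|v_0\|_{(X_0,W)_{1/4,2r}}.
\]
By reiteration and Proposition \ref{prop:main}(b), the last space is $X^{1/4}_{b,2r}$. As $1/4<1/b$, it carries the norm of $\rB^{1/4}_{b,2r}$. The embedding $\rB^{1/2}_{2,r}\hookrightarrow\rB^{1/4}_{b,2r}$ now gives \eqref{eq:small} for $v_*=e^{-t\A}v_0+\cS(0,f)$ when $r_0$ is small.
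\end{proof}

\end{document}
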